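# Replication of dissipative solitons and vortices by a static potential in the complex Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An external potential can multiply a dissipative soliton, but in the scheme of Kochetov and Tuz the outcome depends on the point at which the potential is switched off. They asked whether some profile removes this dependence. We construct such profiles for the two-dimensional cubic-quintic complex Ginzburg-Landau equation with zero or weak diffusion. One smooth, compactly supported, static potential turns each member of a given finite set of solitons and vortices, of any topological charges, into any prescribed number of copies of itself. Without any stability assumption, the switch-off point may lie anywhere in a window of prescribed length. For linearly stable solitons without diffusion, every sufficiently late switch-off point works and the copies become exact asymptotically. Every such point also works under weak diffusion, provided that diffusion brakes a moving soliton.

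## I. Introduction

The cubic-quintic complex Ginzburg-Landau equation (CGLE) is a basic model of media in which gain and loss act together with diffraction and nonlinearity [1]. In two dimensions it supports fundamental dissipative solitons and vortices with an integer topological charge [2,3]. Its diffusion-free version, used for laser cavities, is Galilean invariant, so its solitons move freely [4,5].

Simulations have shown several ways of multiplying these states. Sharp potentials can split a soliton or make it emit a stream of new ones [6], and a soliton kicked across a lattice can leave replicas behind [5]. Kochetov and Tuz replicated one-dimensional solitons with a potential applied over a finite distance [7]. In two dimensions they obtained three copies of a fundamental soliton and two copies of a vortex of charge $\pm1$ [8]. The potential had to be removed within particular zones, or, for vortices, near a few isolated points. They left open whether a profile exists for which replication is independent of the switch-off point. The later vortex transformations of Ref. [9] also rely on selected switching points.

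Rigorous results on steering by a potential are available for Schrödinger equations [10,11] and for the CGLE [12]. They use controls that vary with the evolution variable, so they do not address this question.

Here we answer it in two dimensions for zero or weak diffusion, under the stability conditions stated below. A static ramp accelerates the seed. The moving seed then experiences a static landscape as a programmed potential depending on one transverse coordinate. We show that such programs, aided by the gain of the medium, approximate every bounded linear operator in that coordinate, including an operator that makes $N$ copies. The copies leave the landscape, after which it can be removed at any point.

Section II presents the model and the results, and Sec. III gives the error estimate used throughout. Section IV contains the construction and the proofs. Section V discusses what remains open.

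## II. Model with a Static Control

We scale $\mathbf r=(x,y)\in\mathbb R^2$ so that the diffraction coefficient of Ref. [8] is $D=2$. The model reads

$$
\Psi_z=(i+\beta)\Delta\Psi+iQ\Psi+f(\Psi),\qquad f(u)=h(|u|^2)u, \tag{1}
$$

$$
h(n)=-\delta+(\varepsilon+i)n-(\mu+i\nu)n^2 .
$$

We assume $\delta,\varepsilon,\mu>0$, $|\nu|\le\mu$ and $\beta\ge0$. The values of $\delta,\varepsilon,\mu,\nu$ in Ref. [8] qualify. The potential equals a real *profile* $q(\mathbf r)$ for $0\le z<z_2$ and vanishes afterwards. The value $z_2=\infty$ is allowed. Unlabeled norms are those of $L^2(\mathbb R^2)$.

A *soliton* is a nonzero Schwartz function $S$ such that $e^{i\omega z}S$ solves Eq. (1) with $\beta=Q=0$ for some real $\omega$. Vortices are included. The power balance $\int|S|^2\operatorname{Re}h(|S|^2)=0$ forces $\operatorname{Re}h$ to be positive somewhere, so

$$
\varepsilon^2>4\delta\mu . \tag{2}
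$$

For $p=(\theta,\boldsymbol\xi,\mathbf k)$ let

$$
g_pu=e^{i\theta+i\mathbf k\cdot(\mathbf r-\boldsymbol\xi)}u(\mathbf r-\boldsymbol\xi).
$$

Under the *free motion* $\theta'=\omega+|\mathbf k|^2$, $\boldsymbol\xi'=2\mathbf k$, $\mathbf k'=0$, the function $g_pS$ solves the same equation as $e^{i\omega z}S$.

Fix $N\ge2$ and a finite set $\mathcal S$ of solitons. We call a field an *$\eta$-replica* of $S$ if it lies within $\eta$ of a sum $\sum_{j=1}^Ng_{p_j}S$ whose centers are more than $1/\eta$ apart. In all three theorems the input is any field satisfying

$$
\|\Psi(0)-e^{i\theta}S\|\le r_0\quad\text{for some }S\in\mathcal S,\ \theta\in\mathbb R. \tag{3}
$$

The same profile serves all these inputs.

**Theorem 1.** *Given $\eta,L>0$, there are a profile $q\in C_c^\infty(\mathbb R^2)$ and $z_*,r_0,\beta_0>0$ with the following property. For $0\le\beta\le\beta_0$ and every $z_2\ge z_*$, the field $\Psi(z)$ is an $\eta$-replica of $S$ for $z_*\le z\le z_*+L$.*

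Unlimited distances require stability. The linearization at $S$ is the real-linear operator

$$
\mathcal L=i\Delta-i\omega-\delta+V,\qquad V=f'(S)+\delta,
$$

where $V$ has Schwartz coefficients. The symmetries give the five-dimensional space of neutral modes

$$
\mathcal Tp=i\theta S-\boldsymbol\xi\cdot\nabla S+i(\mathbf k\cdot\mathbf r)S,\qquad \mathcal L\mathcal Tp=-2\mathbf k\cdot\nabla S .
$$

We call $S$ *linearly stable* if a bounded projection $\Pi$ onto this space commutes with $e^{z\mathcal L}$ and $\|e^{z\mathcal L}(1-\Pi)\|\le Ce^{-\kappa z}$ for some $\kappa>0$.

**Theorem 2.** *Let $\beta=0$ and let every $S\in\mathcal S$ be linearly stable. Given $\eta>0$, there are $q\in C_c^\infty$ and $z_*,r_0>0$ such that, for every $z_2\in[z_*,\infty]$, the field is an $\eta$-replica of $S$ for all $z\ge z_*$. Moreover, there are freely moving $p_j(z)$ with distinct velocities such that*

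$$
\Big\|\Psi(z)-\sum_{j=1}^Ng_{p_j(z)}S\Big\|\to0\qquad(z\to\infty).
$$

Let $K(u)\in\mathbb R^2$ be the $\mathbf k$-component of $\mathcal T^{-1}\Pi u$. Define the friction coefficient $\Gamma$ by

$$
\Gamma\mathbf k=-K(2i\mathbf k\cdot\nabla S).
$$

Suppose $S$ is axisymmetric, that is, a radial function times $e^{im\vartheta}$, where $\vartheta$ is the polar angle. Then $\Gamma$ commutes with rotations and acts on $\mathbb R^2\cong\mathbb C$ as a complex number. By Eq. (15) below, $\operatorname{Re}\Gamma>0$ means that weak diffusion slows a moving soliton.

**Theorem 3.** *Let every $S\in\mathcal S$ be axisymmetric and linearly stable, with $\operatorname{Re}\Gamma>0$. Given $\eta,L>0$, there are real $q,U\in C_c^\infty$ and $z_*,r_0,\beta_0>0$ with the following property. For $0<\beta\le\beta_0$, the profile $q(\mathbf r)+U(\beta\mathbf r)$ and every $z_2\in[z_*,\infty]$, the field is an $\eta$-replica of $S$ for $z_*\le z\le z_2+L$.*

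## III. Approximation Scheme

We need the slightly more general equation

$$
u_z=ia^{-2}u_{xx}+iu_{yy}+\beta\Delta u+iQu+h(|u|^2/a)u, \tag{4}
$$

where $a(z)\ge1$ and the real potential $Q$ are bounded. Since $|\nu|\le\mu$,

$$
\operatorname{Re}[\bar w f'(u)w]\le\big[3\sqrt{1+\varepsilon^2}\,|u|^2-(3-2\sqrt2)\mu|u|^4\big]|w|^2 .
$$

Integrating along a segment gives constants $C_0,c_0>0$ with

$$
\operatorname{Re}\big[\overline{(u-v)}\,(f(u)-f(v))\big]\le C_0|u-v|^2-c_0|u-v|^6 . \tag{5}
$$

For $h(|u|^2/a)u$ the same bound holds with $c_0/a^2$ in place of $c_0$. The monotonicity method [13] therefore gives unique global solutions in $C_zL^2\cap L^6_{z,\mathbf r}$ on every finite interval, together with the energy identity.

**Lemma 1.** *Let $u$ solve Eq. (4) on $[0,T]$.*

*(i) Let $v$, in the same class, solve it up to a residual $F_1+F_2$, and put $w=u-v$. Then*

$$
\sup_z\|w\|\le e^{C_0T}\big(\|w(0)\|+\|F_1\|_{L^1_zL^2}+C_a\|F_2\|_{L^{6/5}_{z,\mathbf r}}^{3/5}\big).
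$$

*The integral $\int_0^T(a^{-2}\|w\|_6^6+\beta\|\nabla w\|^2)\,dz$ is at most $C_T$ times the square of the right side. No constant depends on $Q$.*

*(ii) If $\beta=0$, then $u$ is a limit in $C_zL^2$ of functions that are smooth and compactly supported in $\mathbf r$ and whose residuals tend to zero in these norms.*

*Proof.* For (i), use the energy identity for $w$, inequality (5), Young's inequality for $\int|F_2w|$, and Gronwall's lemma. The real potential drops out.

For (ii), mollify $u$ in $\mathbf r$ and then cut it off at a sufficiently large radius. The commutators with $Q$ and with the cutoff tend to zero in $L^1_zL^2$. The nonlinear terms converge because $u\in L^2\cap L^6$. ∎

Inserting the functions from (ii) into (i) shows that solutions converge in $C_zL^2$ when $\beta_n\to0$, $a_n\to a$ boundedly almost everywhere, and $Q_n\to Q$ in $L^1_zL^\infty_{\rm loc}$.

## IV. Replication of 2D Dissipative Solitons

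### A. Copying with a One-Coordinate Potential

Consider

$$
u_z=ia^{-2}u_{xx}+iu_{yy}+iP(y,z)u+h(|u|^2/a)u. \tag{6}
$$

A *protocol* is a choice of $a\ge1$ and of real $P(\cdot,z)\in C_c^\infty(\mathbb R)$, both piecewise constant on an interval $[0,T]$. By Lemma 1, its propagator has Lipschitz constant $e^{C_0T}$, whatever $a$ and $P$ are. Operators on $L^2(\mathbb R_y)$ will act on $u(x,y)$ at each fixed $x$.

**Proposition.** *Assume (2). Let $A$ be a bounded linear operator on $L^2(\mathbb R_y)$. For any finite set of Schwartz inputs $u$, one protocol sends each of them arbitrarily close to $Au$.*

*Proof.* Call a map of $L^2(\mathbb R^2)$ *realizable* if protocols approximate it on every finite set. Pointwise limits of realizable maps are realizable. So are compositions: choose the second protocol first, and then choose the accuracy of the first according to the Lipschitz constant of the second.

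**Step 1: unitary operators.** As $a\to\infty$, the propagator of Eq. (6) tends strongly to $e^{-\delta T}$ times that of $i\partial_y^2+iP$. Indeed, for $H^2$ data the linear solution has residual $O(1/a)$, and the Lipschitz bound extends the conclusion to $L^2$.

Let $\mathcal O$ consist of the unitaries on $L^2(\mathbb R_y)$ that are strong limits of these linear propagators with arbitrarily short durations. Its elements are realizable, and it is closed under products and unitary strong limits. We show that it contains all unitaries, starting from the phase kicks and dilations used in Refs. [10,11].

Applying $P=\phi/t$ over a length $t\to0$ gives $e^{i\phi(y)}\in\mathcal O$. This holds first for $\phi\in C_c^\infty$ and then, by dominated convergence, for every real measurable $\phi$. Put $M_c=e^{icy^2/4}$ and $D_\ell u=\ell^{-1/2}u(y/\ell)$. The lens identity

$$
M_{-c/\ell}\,e^{it\partial_y^2}M_c=D_\ell\,e^{i(t/\ell)\partial_y^2},\qquad \ell=1+ct>0,
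$$

gives $D_\ell\in\mathcal O$ as $t\to0$ at fixed $\ell$. Since $D_\ell e^{it\partial_y^2}D_\ell^{-1}=e^{i\ell^2t\partial_y^2}$, we obtain $e^{i\tau\partial_y^2}\in\mathcal O$ for $\tau>0$.

Up to a constant phase, the Fourier transform is $\mathcal F=M_{-2}e^{i\partial_y^2/2}M_{-2}$. Hence $\mathcal F$ and $\mathcal F^{-1}=\mathcal F^3$ belong to $\mathcal O$. Conjugating quadratic phases by $\mathcal F$ gives $e^{i\tau\partial_y^2}\in\mathcal O$ for all real $\tau$.

Now consider the bounded self-adjoint $B$ with $e^{itB}\in\mathcal O$ for all real $t$. By the Trotter formula they form a real vector space, which is closed under bounded strong limits. Conjugation by $e^{i\tau\partial_y^2}$ shows that this space contains $\cos(\alpha y-i\gamma\partial_y+\theta)$ whenever $\alpha\ne0$.

By Weyl's formula, every self-adjoint operator with a Schwartz kernel is an absolutely convergent real superposition of these cosines. Truncation in the Hermite basis then gives all bounded self-adjoint operators. Every unitary is the exponential of $i$ times such an operator.

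**Step 2: independent waveguides.** Choose a smooth $\varphi>0$ with $\int\varphi^2=1$, proportional to $e^{-|y|}$ for large $|y|$. Define

$$
h_\varphi(n)=\int h(n\varphi^2)\varphi^2\,dy=-\delta+(\varepsilon+i)n\!\int\!\varphi^4-(\mu+i\nu)n^2\!\int\!\varphi^6 .
$$

Take $\varphi$ close in $L^2\cap L^6$ to the indicator of $[0,1]$. Then (2) gives $\max_{n>0}\operatorname{Re}h_\varphi>0$.

Fix an orthonormal basis $(e_j)$ of $L^2(\mathbb R_y)$ and numbers $s_j\ge0$. We claim that the map $\sum b_j(x,0)e_j\mapsto\sum b_j(x,T)e_j$ defined by

$$
\partial_zb_j=h_\varphi(s_j|b_j|^2)b_j \tag{7}
$$

is realizable. By (5), this map also has Lipschitz constant $e^{C_0T}$. It therefore suffices to treat finitely many $b_j(\cdot,0)\in C_c^\infty$ and $s_j>0$, using protocols whose nonlinear stage has length $T$.

We use averaging in a narrow waveguide, as in Ref. [14]. Put

$$
P_0=1-\varphi''/\varphi\in C_c^\infty,\qquad H=-\partial_y^2-P_0+1 .
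$$

Then $H\varphi=0$. Zero is a simple isolated eigenvalue, because $\varphi>0$ and the essential spectrum is $[1,\infty)$. For one waveguide set

$$
P=(as)^2P_0(asy),\qquad u=(as)^{1/2}e^{i(as)^2z}w(x,asy,z).
$$

Equation (6) becomes

$$
w_z=ia^{-2}w_{xx}-i(as)^2Hw+h(s|w|^2)w .
$$

If $b$ solves Eq. (7), the function

$$
w=b\varphi-i(as)^{-2}H^{-1}\big[h(s|b|^2\varphi^2)b\varphi-h_\varphi(s|b|^2)b\varphi\big]
$$

has residual $O(a^{-2})$ in $L^1_zL^2$. Here the bracket is orthogonal to $\varphi$. It is a combination of two fixed functions of $y$ with smooth compactly supported coefficients in $x$, so the corrector is well defined and bounded.

For several waveguides, add translates of these potentials and approximate solutions. At fixed $a$, the cross terms vanish and the modes become orthonormal as the separations tend to infinity. Step 1 loads the $e_j$ into the orthonormalized modes, unloads them, and removes the phases $e^{i(as_j)^2T}$. Lemma 1 proves the claim. Composition and passage to the limit also allow continuous functions $s_j(z)$.

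**Step 3: contractions.** Let $E$ be an orthogonal projection. In a basis adapted to $E$, take $s_j=0$ on its range and $s_j=s$ on its kernel. As $s\to\infty$, quintic loss sends the latter amplitudes to zero, with the dominating bound $e^{C_0T}|b_j(x,0)|$. Letting $T\to0$ shows that $E$ is realizable.

Every finite-rank contraction has the form $EOE$ with $E$ of finite rank and $O$ unitary, by unitary dilation. It is therefore realizable.

**Step 4: limiters with unbounded output.** Choose $0<\sigma<\max\operatorname{Re}h_\varphi$. Let $n_-<n_+$ be the two positive roots of $\operatorname{Re}h_\varphi=\sigma$, and let $\Omega=\operatorname{Im}h_\varphi(n_+)$. In Eq. (7) replace $s_j$ by $se^{-2\sigma z}$. Then $\tilde b=\sqrt s\,e^{-\sigma z}b$ obeys

$$
\tilde b_z=\big(h_\varphi(|\tilde b|^2)-\sigma\big)\tilde b .
$$

Below $n_-$ the intensity tends to zero. Above $n_-$ it tends exponentially to $n_+$. Thus, if $|\tilde b(0)|^2\ne n_-$,

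$$
e^{-i\Omega T}\tilde b(T)\to\frac{\tilde b(0)}{|\tilde b(0)|}\,\Lambda(|\tilde b(0)|^2)\qquad(T\to\infty), \tag{8}
$$

where $\Lambda=0$ below $n_-$, while $\Lambda$ is continuous with $|\Lambda|=\sqrt{n_+}$ above $n_-$. Also $|\tilde b(T)|\le\sqrt{n_+/n_-}\,|\tilde b(0)|$. Hence (8) holds in $L^2(\mathbb R_x)$ whenever the threshold level set has measure zero.

These limiters can synthesize a linear response. Given finitely many bounded $b\in L^2(\mathbb R)$, there are $s_j>0$ and $c_j\in\mathbb C$ for which

$$
\Big\|b-\frac b{|b|}\sum_{j=1}^Jc_j\Lambda(s_j|b|^2)\Big\|_{L^2(\mathbb R)} \tag{9}
$$

is arbitrarily small for all of them, and all threshold level sets are null.

To see this we use a duality argument of the kind familiar for neural networks [15]. Let $\mathfrak m$ be the sum of the images of Lebesgue measure under the functions $|b|^2$, restricted to $(0,\infty)$. It has support bounded above, it is finite away from zero, and $\sqrt n\in L^2(\mathfrak m)$. Exclude the countably many $s$ for which $n_-/s$ is an atom.

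Suppose $\psi\in L^2(\mathfrak m)$ is orthogonal to all the remaining functions $\Lambda(s\,\cdot)$. In the variable $t=-\log n$, the convolution of the measure $\bar\psi\,\mathfrak m$ with $\Lambda(n_-e^t)$ then vanishes almost everywhere. Both factors have supports bounded on the left. Titchmarsh's theorem [16] states that two nonzero distributions with such supports have a nonzero convolution. Hence $\psi=0$. The functions $\Lambda(s\,\cdot)$ therefore span a dense subspace, and approximating $\sqrt n$ gives (9).

**Step 5: assembly.** Write each input as $u=\sum_lb_l(x)e_l(y)$. The $b_l$ are bounded. Choose $I$ so that $\sum_{l\le I}b_lAe_l$ is close to $Au$, and choose $s_j,c_j$ in (9) for all these $b_l$. Let $e_{lj}$ be distinct basis vectors. Apply three maps in turn:

1. The contraction $e_l\mapsto J^{-1/2}\sum_je_{lj}$ for $l\le I$, equal to zero on the other $e_l$.
2. The flow (7) over a length $T$, with scale $Js_je^{-2\sigma z}$ in channel $(l,j)$.
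3. The finite-rank operator $e_{lj}\mapsto e^{-(\sigma+i\Omega)T}\sqrt{Js_j}\,c_jAe_l$, which is a contraction for large $T$.

The composition is realizable. By (8), its output tends to

$$
\sum_{l\le I}\frac{b_l}{|b_l|}\sum_jc_j\Lambda(s_j|b_l|^2)\,Ae_l ,
$$

which is as close to $Au$ as desired. ∎

### B. Replication of Solitons and Vortices by a Static Profile

Apply the Proposition to the inputs $S\in\mathcal S$ and the operator

$$
Au(y)=\sum_{j=1}^Ne^{ij(y-jR)}u(y-jR). \tag{10}
$$

The field $AS$ consists of $N$ copies of $S$, spaced by $R$ and moving apart.

Shift the protocol to an interval $[z_0,z_*]$, and continue it by $a=1$, $P=0$. Take $z_0$ so large that replacing the input $S$ by $e^{-ix^2/(4z_0)}S$ changes the output negligibly. By Lemma 1 we may then smooth the protocol so that:

- $a=z/z_0$ just after $z_0$;
- $a=1$ near $z_*$;
- $P\in C_c^\infty(\mathbb R\times(z_0,z_*))$.

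Define a smooth speed by $v=z/z_0$ on $[0,z_0]$ and $v=a$ afterwards. Put $X(z)=\int_0^zv$, and let $Z$ be the inverse of this increasing function. Choose $W\in C_c^\infty(\mathbb R)$ with

$$
W'(X(z))=v'(z)/2\qquad(z\ge0).
$$

This is possible because $v'$ is constant near $z=0$ and vanishes near and beyond $z_*$. With a cutoff $\chi$ equal to one near zero, the static profile is

$$
q_\lambda(x,y)=\lambda^2W(x/\lambda)\chi(y/\lambda)+P\big(y,Z(x/\lambda)\big). \tag{11}
$$

The last term is zero unless $X(z_0)<x/\lambda<X(z_*)$. The profile lies in $C_c^\infty$, and *its derivatives of order at least two are bounded uniformly in $\lambda\ge1$.*

As for semiclassical wave packets [17], pass to the accelerated frame:

$$
\Psi=e^{i\lambda v(x-\lambda X)/2+i\gamma}\,\psi(x-\lambda X,y,z),\qquad \gamma'=\lambda^2\big(W(X)+v^2/4\big).
$$

For $\beta=0$, the field $\psi$ solves Eq. (1) with the potential

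$$
q_\lambda(\lambda X+x,y)-\lambda^2W(X)-\tfrac12\lambda v'x\ \longrightarrow\ \frac{v''}{4v}x^2+P(y,z). \tag{12}
$$

The convergence as $\lambda\to\infty$ is locally uniform, by Taylor's formula and $W''(X)v=v''/2$. It is also uniform in $z_2\ge z_*$, since after $z_*$ the moving frame has left the support.

On $[0,z_0]$ the limit potential is zero, so the limit field is $\psi^\infty=e^{i\omega z}S$. For $z\ge z_0$, the substitution

$$
\psi^\infty=a^{-1/2}e^{ia'x^2/(4a)}u(x/a,y,z)
$$

turns the limit equation into Eq. (6), with $u(z_0)=e^{i\omega z_0-ix^2/(4z_0)}S$. Consequently $\psi^\infty(z_*)$ is as close to $e^{i\omega z_0}AS$ as we wish. Afterwards $\psi^\infty$ evolves with no potential.

Take the compactly supported approximations of Lemma 1(ii) and transform them back to the original frame. By (12), Lemma 1(i) applies there and gives

$$
\psi\to\psi^\infty\quad\text{in }C_zL^2\text{ on every bounded interval, uniformly in }z_2\ge z_*. \tag{13}
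$$

At fixed $\lambda$, diffusion adds a residual $O(\beta)$ to these approximations. An initial error $r_0$ contributes at most $e^{C_0z}r_0$.

**Proof of Theorem 1.** The freely moving sum that starts from $AS$ has a residual tending to zero on intervals of length $L$ as $R\to\infty$. Choose, in this order, $R$, the accuracy of the protocol, $\lambda$, and finally $\beta_0$ and $r_0$. Lemma 1 and (13) give the claim. The input phase in (3) is immaterial by gauge invariance. ∎

### C. Replication for Every Switch-Off Point

We now control the error over unlimited distances by adjusting the soliton parameters, as is customary for dissipative multipulse states [18]. We need an estimate that works in $L^2$ and, when $\beta=0$, is uniform in $\lambda$. There are two settings:

- **(a)** $\beta=0$, with prescribed bounds on the derivatives of order at least two of $q\in C_c^\infty$. The potential may be switched off at any point.
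- **(b)** $Q=q+U(\beta\,\cdot)$, with $q,U$ fixed and a prescribed bound on the $|\mathbf k_j|$. In this case we add $U(\beta\boldsymbol\xi_j(0))$ to $\theta_j'$ in the free motion.

**Lemma 2.** *Let $S$ be linearly stable. There are $T,C_1$, depending only on $S$ and $N$, and $c,d_*>0$, depending also on the data of (a) or (b), with the following property. Suppose*

$$
\Big\|\Psi(0)-\sum_jg_{p_j}S\Big\|\le d\le d_*,\qquad \beta\le cd .
$$

*Suppose also that on $[0,T]$ the freely moving centers stay at least $d^{-1/4}$ from each other and from $\operatorname{supp}q$. Then we can replace each $g_{p_j}$ by $g_{p_j}g_{\pi_j}$, with $|\pi_j|\le C_1d$, so that under free motion the error is at most $C_1d$ on $[0,T]$ and at most $d/2$ at $T$.*

*Proof.* The symbol $o(\cdot)$ refers to $d\to0$, with $T$ and the data fixed and $c\le1$.

**Adjustment.** Define $\pi_j$ by

$$
\mathcal T\pi_j=\Pi g_{p_j}^{-1}\Big(\Psi(0)-\sum_lg_{p_l}S\Big).
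$$

Let $g_j(z)$ be the adjusted, freely moving transformations, and put $\Phi=\sum g_jS$ and $w=\Psi-\Phi$. We have $g_\pi S=S+\mathcal T\pi+O(|\pi|^2)$, and overlaps between different centers tend to zero. Hence

$$
\|w(0)\|\le Cd,\qquad \Pi g_j^{-1}w(0)=o(d),
$$

with $C$ depending only on $S$ and $N$.

The residual $F$ of $\Phi$ is $O(\beta)+o(d)$ in $L^2$. Here we use the rapid decay of $S$ and the bound $|q(\mathbf r)|\le C|\mathbf r-\boldsymbol\xi_j|^2$, valid because $q$ vanishes near $\boldsymbol\xi_j$. Lemma 1 gives

$$
\sup_z\|w\|=O(d),\qquad \int_0^T\big(\|w\|_6^6+\beta\|\nabla w\|^2\big)dz=O(d^2).
$$

For small $c$ and $d$ the first bound is $C_1d$.

**Nonlinear remainder.** Put $\mathcal R=f(\Phi+w)-f(\Phi)-f'(\Phi)w$. Since $\Phi$ is bounded and $\mu>0$,

$$
|\mathcal R|\le C(|w|^2+|w|^5),\qquad \operatorname{Re}(\bar w\mathcal R)\le C|w|^3 .
$$

Interpolation between the $L^2$ and $L^6$ bounds gives $\|\mathcal R\|_{L^{6/5}_{z,\mathbf r}}=O(d^{5/3})$.

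In case (a), Fujiwara's theorem [19] gives $\|e^{iz(\Delta+q)}\|_{L^1\to L^\infty}\le C/|z|$ on a short interval. Both $C$ and the interval depend only on the prescribed derivative bounds. In case (b), the same estimate holds for $e^{z(i+\beta)\Delta}$, and we treat $Qw$ as an $O(d)$ source in $L^1_zL^2$.

By interpolation, the $L^{6/5}\to L^6$ norm is $O(|z|^{-2/3})$. Young's convolution inequality then bounds the Duhamel integral from $L^{6/5}_{z,\mathbf r}$ to $L^{3/2}_zL^6$. Combined with the $TT^*$ argument, it also bounds the propagator from $L^2$ to $L^2_zL^6$. Subdividing $[0,T]$, also at $z_2$ if necessary, we find $\|w\|_{L^{3/2}_zL^6}=O(d)$. Therefore

$$
\int_0^T\!\!\int|w|^3\le\int_0^T\|w\|^{3/2}\|w\|_6^{3/2}dz=O(d^3).
$$

**Localization.** Let $\chi_\rho$ be a smooth cutoff at radius $\rho=d^{-1/5}$, and put $w_j=\chi_\rho g_j^{-1}w$. In the frame of the $j$th soliton, $q$ vanishes on the support of $\chi_\rho$. Thus

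$$
\partial_zw_j=\mathcal Lw_j+\chi_\rho g_j^{-1}(F+\mathcal R)+\operatorname{div}\mathbf G+o(d), \tag{14}
$$

where the last term is measured in $L^1_zL^2$ and

$$
\mathbf G=\big[-2i\nabla\chi_\rho+\beta\chi_\rho(\nabla+i\mathbf k_j)\big]g_j^{-1}w .
$$

The field $\mathbf G$ is supported in $|\mathbf r|\le C\rho$, and $\|\mathbf G\|_{L^2_{z,\mathbf r}}\le C(\rho^{-1}+\sqrt\beta)d$.

We use the smoothing estimate [20]

$$
\sup_x\Big\|\int_0^ze^{(z-z')(i\Delta-i\omega-\delta)}\partial_xG\,dz'\Big\|_{L^2_{y,z}}\le\frac12\int\|G\|_{L^2_{y,z}}dx ,
$$

and its analogue with $x$ and $y$ exchanged. It follows by Fourier transformation in $y$ and $z$, since the derivative of the resulting one-dimensional Green function has modulus at most $1/2$.

Let $\zeta=(1+|\mathbf r|^2)^{-1}$ and $u_j(z)=e^{z\mathcal L}w_j(0)$. Write Duhamel's formula for $w_j-u_j$ with the generator $i\Delta-i\omega-\delta$, and measure each term in $L^1_zL^2$ with weight $\zeta$.

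- The divergence term contributes $O(\rho^{1/2}\|\mathbf G\|)=o(d)$.
- The term $\mathcal R$ contributes $O(d^{5/3})$, by the dispersive bound and $\zeta\in L^3$.
- The term $F$ contributes $O(cd)+o(d)$.

Since $|V|\le C\zeta$, Gronwall's lemma gives

$$
\int_0^T\|\zeta(w_j-u_j)\|\,dz\le C_Tcd+o(d).
$$

**Contraction.** The energy identity for $w$ contains neither $Q$ nor a positive contribution from diffusion. The preceding estimates turn it into

$$
\|w(T)\|^2\le e^{-2\delta T}\|w(0)\|^2+2\sum_j\int_0^Te^{-2\delta(T-z)}\operatorname{Re}\langle Vu_j,u_j\rangle\,dz+C_Tcd^2+o(d^2).
$$

By the energy identity for $u_j$, the $j$th summand, including its factor 2, equals $\|u_j(T)\|^2-e^{-2\delta T}\|u_j(0)\|^2$. Linear stability and $\Pi w_j(0)=o(d)$ give $\|u_j(T)\|\le Ce^{-\kappa T}d+o(d)$. Hence

$$
\|w(T)\|^2\le\big[C(e^{-2\delta T}+e^{-2\kappa T})+C_Tc+o(1)\big]d^2 ,
$$

where $C$ depends only on $S$ and $N$. Choose $T$ large, then $c$ small, then $d_*$ small. ∎

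**Proof of Theorem 2.** Since $\mathcal S$ is finite, we may use common constants in Lemma 2. Set $d_n=d(1+n/4)^{-3}$, so that $d_{n+1}\ge d_n/2$. Choose $d$ small compared with $\eta$ and admissible in Lemma 2 for $q=0$. Then choose $R$ in (10) large, and a protocol of accuracy $d$.

Apply Lemma 2 repeatedly to $\psi^\infty$. The total change of each wave vector, and the sum of the jumps of each center, are at most $C_1\sum d_n=O(d)$. The separations therefore grow linearly from their initial size $R$. For large $R$ they always exceed $d_n^{-1/4}$, which grows like $n^{3/4}$. By induction, the error at $z_*+nT$ is at most $d_n$.

The protocol is now fixed, and so are the derivative bounds of $q_\lambda$. They determine a threshold $d_*$ that is *independent of $\lambda$*. Choose $n_0$ with $2d_{n_0}\le d_*$.

By (13), for large $\lambda$ and small $r_0$ the true field follows $\psi^\infty$ up to $z_*+n_0T$. There its error is at most $2d_{n_0}$, uniformly in $z_2\ge z_*$. The centers are far from $\operatorname{supp}q_\lambda$ and recede from it at a speed close to $\lambda$. The induction thus continues indefinitely in case (a), with $2d_n$ in place of $d_n$.

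This proves that the field is an $\eta$-replica for all $z\ge z_*$. Finally, $\sum_nnd_n<\infty$. Hence the wave vectors converge, and the centers and phases approach those of a free motion. Since the error tends to zero, the asymptotic statement follows. ∎

### D. Replication with Weak Diffusion

Diffusion eventually stops the copies, so we provide shallow wells to receive them. First we derive their equation of motion.

We have $K(e^{z\mathcal L}u)=K(u)$. The components of $K$ are therefore pairings with elements of $\ker\mathcal L^*\subset H^2$. Apply $K$ to Eq. (14). The terms $\mathcal R$ and $\operatorname{div}\mathbf G$ contribute $o(d)$, and

$$
\chi_\rho g_j^{-1}F=\beta(\nabla+i\mathbf k_j)^2S+i\beta\nabla U(\beta\boldsymbol\xi_j)\cdot(\mathbf r+2\mathbf k_jz)S+o(d).
$$

Rotational symmetry gives $K(S)=K(\Delta S)=0$, and $K(iS)=0$ by definition. The next adjustment in Lemma 2 changes $\mathbf k_j$ by $K(g_j^{-1}w(T))$, so

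$$
\mathbf k_j^{\rm new}-\mathbf k_j=\beta T\big[\nabla U(\beta\boldsymbol\xi_j)-\Gamma\mathbf k_j\big]+o(d). \tag{15}
$$

When $d=O(\beta)$, the adjustments thus form an Euler scheme, with step $\beta T$ and error $o(\beta)$ per step, for

$$
\dot{\boldsymbol\Xi}=2\mathbf k,\qquad \dot{\mathbf k}=\nabla U(\boldsymbol\Xi)-\Gamma\mathbf k, \tag{16}
$$

where $\boldsymbol\Xi=\beta\boldsymbol\xi$ and the dot refers to $t=\beta z$.

**Proof of Theorem 3.** Take $q$ and $z_*$ from Theorem 2 with tolerance $\eta/2$. For each exact input $S$, with $\beta=0$ and $z_2=\infty$, let $\mathbf k_j^\infty$ be the limiting wave vectors. They are distinct and nonzero.

For $U=0$, the solutions of Eq. (16) starting at $(0,\mathbf k_j^\infty)$ are

$$
\boldsymbol\Xi_j(t)=2\Gamma^{-1}(1-e^{-\Gamma t})\mathbf k_j^\infty .
$$

They are distinct and nonzero for every $t\in(0,\infty]$. Choose $U_0\in C_c^\infty$ that vanishes near the origin and has a nondegenerate maximum at each of the finitely many end points. Put $U=\alpha U_0$ with small $\alpha>0$.

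At $t=|\log\alpha|/\operatorname{Re}\Gamma$, variation of constants gives $\mathbf k=O(\alpha)$ and a distance $O(\alpha|\log\alpha|)$ from the end point. The energy $|\mathbf k|^2-U$ has derivative $-2\operatorname{Re}\Gamma\,|\mathbf k|^2$. Its excess over its value at rest at the end point is $O(\alpha^2)$, whereas the depth of the well is of order $\alpha$. Each trajectory is therefore trapped, and it converges to this asymptotically stable equilibrium by LaSalle's principle. For small $\alpha$ the trajectories stay uniformly close to those for $U=0$, and they coincide with them for small $t$. Fix such an $\alpha$.

Choose $z_3=z_*+n_0T$ with $n_0$ large, so that $3d_{n_0}$ is well below the threshold of case (b). By Lemma 1, for small $\beta$ and $r_0$ the field at $z_3$ is within $3d_{n_0}$ of a sum of copies whose wave vectors are close to $\mathbf k_j^\infty$. While the potential is on, iterate Lemma 2 with error bounds $3d_n+\beta/c$.

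Up to $n=\beta^{-1/3}$ the wave vectors change by at most $3C_1\sum_{n\ge n_0}d_n+O(\beta^{2/3})$, and $\beta\boldsymbol\xi_j=o(1)$. Afterwards the error bound is $O(\beta)$, so Eq. (15) applies with error $o(\beta)$. For large $n_0$ and small $\beta$, the iteration follows Eq. (16) on a long bounded interval of $t$. It then remains near the equilibria, because asymptotic stability persists in this sense under uniformly small perturbations.

The hypotheses of Lemma 2 hold throughout. The wave vectors stay bounded. The distances between the centers, and from them to $\operatorname{supp}q$, grow linearly for small $t$ and are of order $1/\beta$ later. Thus the field is an $\eta$-replica for as long as the potential is on.

It remains to switch the potential off. If $z_2\le z_3$, use Theorem 2 and Lemma 1 on $[0,z_3+L]$. The convergence as $\beta,r_0\to0$ is uniform over this compact range of $z_2$.

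If $z_2>z_3$, the error at $z_2$ is at most $C_1(3d_{n_0}+\beta/c)$. Free motion keeps the centers far apart for a further length $L$, since they are either diverging or separated by a distance of order $1/\beta$. For large $n_0$ and small $\beta$, Lemma 1 keeps the error below $\eta$ up to $z_2+L$. ∎

## V. Conclusions

A static profile can replicate two-dimensional dissipative solitons without any tuning of the switch-off point. The number of copies and the topological charges are arbitrary, and one profile copies whichever member of a finite set is supplied. For linearly stable solitons, Theorems 2 and 3 give the independence asked for in Ref. [8].

The results have three limitations.

1. The diffusion must be small. The simulations of Ref. [8] correspond to $\beta=1$ in our units. That value, and the one-dimensional question, are not covered.
2. The solitons are taken as given, and linear stability and the sign of $\operatorname{Re}\Gamma$ are hypotheses. Robust diffusion-free solitons are seen in simulations [4]. Vortices are reported to need finite diffusion for stability [3], and in that case only Theorem 1 applies to them.
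3. The profile (11) depends on both transverse coordinates and is far larger and more intricate than that of Ref. [8]. The proof gives no useful bounds on its size or on $\beta_0$.
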